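\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Hypothesis}{Hypothesis}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\e{\epsilon}

\title{A short proof of the inertial It\^o drift theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cerrai, Flandoli and Xie identified the limit of a particle of mass $\mu$, with state-dependent friction and an Ornstein-Uhlenbeck force of correlation time $\e$, when $\mu,\e\to0$ and $\mu/\e\to\alpha\in[0,+\infty]$. Their proof uses different arguments for $\alpha=0$, $0<\alpha<\infty$ and $\alpha=\infty$. We prove their theorem, under their hypotheses, by one argument that covers every $\alpha$. It rests on a moment bound for the velocity and on It\^o's formula for three products. No time discretization, ergodic theorem or earlier small-mass result is used.
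\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A light particle in a rapidly fluctuating medium has two short time scales: the relaxation time of its velocity and the correlation time of the medium. When both vanish, its position follows a first-order stochastic equation whose drift depends on their ratio. Cerrai, Flandoli and Xie \cite{CFX} proved this for a general friction matrix and every limiting ratio, and applied it to turbulent transport and, in \cite{CFX2}, to coalescence. The purpose of this note is to give a short and self-contained proof of their theorem.

\medskip

\noindent{\em The model.} The position $x\in\R^d$, the velocity $v\in\R^d$ and the driver $z\in\R^n$ solve
\begin{equation}\label{system}
\left\{\begin{aligned}
dx&=v\,dt, & x(0)&=x_0,\\
\mu\,dv&=\big(b(x)-\gamma(x)v+\sigma(x)z\big)\,dt,\qquad & v(0)&=v_0,\\
\e\,dz&=-Az\,dt+B\,dw, & z(0)&=0.
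\end{aligned}\right.
\end{equation}
Here $w$ is a Brownian motion, and the mass $\mu=\mu(\e)>0$ satisfies
\begin{equation}\label{regime}
\lim_{\e\to0}\mu(\e)=0,\qquad \lim_{\e\to0}\frac{\mu(\e)}{\e}=\alpha\in[0,+\infty].
\end{equation}

\medskip

\noindent{\em The two extreme regimes.} For $\alpha=0$ the velocity follows the force instantly, and the limit is the Stratonovich equation of Wong-Zakai theory. For $\alpha=\infty$ the particle sees a white noise, and the limit is the Smoluchowski-Kramers equation. In both cases $v$ and $z$ evolve on different time scales, so the fast system obtained by freezing $x$ becomes singular. A single argument for all $\alpha$ has to avoid this singularity.

\medskip

\noindent{\em Earlier results.} For constant friction, the dependence on the order of the two limits was studied by Freidlin \cite{F}. The intermediate regime was described by Kupferman, Pavliotis and Stuart \cite{KPS}, and Pavliotis and Stuart \cite{PS} proved convergence in the three regimes by variation of constants and repeated integration by parts.

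Hottovy, McDaniel, Volpe and Wehr \cite{HMVW} treated state-dependent friction and white noise. They apply It\^o's formula to $(\mu v)(\mu v)^\star$ and read the result as a Lyapunov equation for $\mu vv^\star$. That device is the starting point of our proof. By enlarging the state space they also treat one-dimensional models with colored noise and $\e$ proportional to $\mu$. Lim and Wehr \cite{LW} extended this to multidimensional generalized Langevin equations, again with proportional time scales. Birrell, Hottovy, Volpe and Wehr \cite{BHVW} bound the momentum, for white noise, through the pathwise fundamental solution and the increments of the forcing. We borrow this idea in Lemma \ref{bounds}.

To our knowledge, the only earlier proof for state-dependent friction and all $\alpha$ is that of \cite{CFX}. For $0<\alpha<\infty$ it freezes the position on short intervals and uses the ergodicity of the frozen system. For $\alpha=0$ it integrates by parts once more and averages again. For $\alpha=\infty$ it compares \eqref{system} with a white-noise system and invokes the main theorem of \cite{HMVW}. The a priori bounds for $\mu\gg\e$ need their own argument, with exceptional events and the stochastic factorization formula.

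\medskip

\noindent{\em Main result.} Theorem \ref{main} below is \cite[Theorem 2.2]{CFX}: the position converges in probability, uniformly on bounded time intervals, to the solution of an It\^o equation with an explicit extra drift $f_\alpha$. The statement and the formula for $f_\alpha$ are due to \cite{CFX}. Our contribution is the proof.

\medskip

\noindent{\em Strategy of proof.} As in \cite{CFX}, an integration by parts reduces the problem to finding the time averages of the matrices
\[
Z=\e\,zz^\star,\qquad L=\e\,vz^\star,\qquad K=\mu\,vv^\star .
\]
Two observations then remove the distinction between the regimes. First, the variation of constants formula, used twice, shows that $v$ is at most of order $(\mu+\e)^{-1/2}$ whatever the ratio $\mu/\e$. Second, with $p=\mu v$, $q=\e z$ and $y=p+\sigma(x)A^{-1}q$, the three products
\[
qq^\star,\qquad \frac{\e}{\mu+\e}\,pq^\star,\qquad yy^\star
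\]
are small, and their drifts form a triangular linear system for $(Z,L,K)$. This system depends on the scales only through $\mu/(\mu+\e)$, and it is invertible when this parameter lies anywhere in the {\em closed} interval $[0,1]$. Solving it gives $f_\alpha$. The use of $y$ matters: the product $pp^\star$ would lead to $\gamma K+K\gamma^\star=\alpha(L\sigma^\star+\sigma L^\star)$, which says nothing about $K$ at $\alpha=\infty$. The three products act as correctors, in the sense of the perturbed test function method \cite{PSV}.

Besides textbook stochastic calculus, we use only the standard theorem on weak convergence of It\^o integrals, stated in Subsection \ref{ss-end}.

\section{Assumptions and main results}

Let $w$ be a standard $m$-dimensional Brownian motion on $(\Omega,\mathcal F,\{\mathcal F_t\}_{t\ge0},\P)$. Fix $B\in\R^{n\times m}$, $x_0,v_0\in\R^d$ and $T>0$. The assumptions are those of \cite{CFX}.

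\begin{Hypothesis}\label{hyp}
\begin{enumerate}
\item[1.] $\sigma:\R^d\to\R^{d\times n}$ is bounded and of class $C^2$, with bounded derivatives.
\item[2.] $b:\R^d\to\R^d$ is of class $C^1$, with bounded derivative.
\item[3.] $\gamma:\R^d\to\R^{d\times d}$ is of class $C^1$, with bounded derivative, and $\gamma_0I\le\frac12(\gamma+\gamma^\star)\le\gamma_1I$ on $\R^d$ for some constants $0<\gamma_0<\gamma_1$.
\item[4.] The spectrum of $A\in\R^{n\times n}$ lies in the open right half-plane.
\end{enumerate}
\end{Hypothesis}

For each path of $z$, the first two lines of \eqref{system} form a locally Lipschitz ordinary differential equation, along which $\frac d{dt}(|x|^2+\mu|v|^2)\le c\,(1+|z|^2+|x|^2+|v|^2)$. Hence \eqref{system} has a unique global adapted solution. We denote its position by $x_\e$.

We now define the drift, omitting the argument $x$ of the coefficients. Let
\[
a:=\sigma A^{-1},\qquad M:=\int_0^\infty e^{-At}BB^\star e^{-A^\star t}\,dt .
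\]
For $0\le\alpha<\infty$, let
\[
L_\alpha:=\int_0^\infty e^{-\gamma t}\sigma Me^{-\alpha A^\star t}\,dt,\qquad
K_\alpha:=\alpha\int_0^\infty e^{-\gamma t}\big(L_\alpha\sigma^\star+\sigma L_\alpha^\star\big)e^{-\gamma^\star t}\,dt,
\]
and for $\alpha=\infty$, let
\[
L_\infty:=0,\qquad K_\infty:=\int_0^\infty e^{-\gamma t}\sigma\big(M(A^\star)^{-1}+A^{-1}M\big)\sigma^\star e^{-\gamma^\star t}\,dt .
\]
The matrix $K_\alpha$ is called $\alpha N_\alpha$ in \cite{CFX}. With summation over repeated indices, the inertial It\^o drift is
\begin{equation}\label{drift}
[f_\alpha]_i:=\partial_l(\gamma^{-1})_{ij}\,[K_\alpha]_{lj}+\partial_l(\gamma^{-1}a)_{ih}\,[L_\alpha]_{lh},
\end{equation}
and the limiting equation is
\begin{equation}\label{limit}
dX=F(X)\,dt+G(X)\,dw,\quad X(0)=x_0,\qquad\text{where}\quad F:=\gamma^{-1}b+f_\alpha,\quad G:=\gamma^{-1}\sigma A^{-1}B .
\end{equation}
Hypothesis \ref{hyp} gives $|e^{-\gamma t}|\le e^{-\gamma_0t}$ and $|\gamma^{-1}|\le1/\gamma_0$, so $\partial_l\gamma^{-1}=-\gamma^{-1}(\partial_l\gamma)\gamma^{-1}$ is bounded. Thus $f_\alpha$ and $G$ are bounded and continuous, and $F$ is continuous with at most linear growth.

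\begin{Theorem}[Cerrai, Flandoli, Xie]\label{main}
Assume Hypothesis \ref{hyp} and \eqref{regime}, and let $x^\alpha$ be the unique solution of \eqref{limit}. Then, for all $T>0$ and $\eta>0$,
\[
\lim_{\e\to0}\P\Big(\sup_{t\in[0,T]}|x_\e(t)-x^\alpha(t)|>\eta\Big)=0 .
\]
\end{Theorem}

\begin{Remark}\label{rem}
1. As in \cite{CFX}, the statement presupposes that \eqref{limit} has a unique solution, and uniqueness is understood pathwise. This is automatic when $D\gamma$ is locally Lipschitz, because $F$ and $G$ are then locally Lipschitz. Section \ref{s-example} shows that it cannot be deduced from Hypothesis \ref{hyp} alone. We use it only in Subsection \ref{ss-end}.

2. We have corrected two misprints in the statement of \cite[Theorem 2.2]{CFX}: the factor $A^{-1}$ in $G$ and the transpose in $M$. Both appear as above in the introduction of that paper.
\end{Remark}

We will deduce the theorem from the following statement, which says that $x_\e$ almost solves \eqref{limit}. Define the residual
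\begin{equation}\label{residual}
\mathcal R_\e(t):=x_\e(t)-x_0-\int_0^tF(x_\e(s))\,ds-\int_0^tG(x_\e(s))\,dw(s).
\end{equation}

\begin{Proposition}\label{prop}
Assume Hypothesis \ref{hyp} and \eqref{regime}. Along every sequence $\e\to0$, the laws of $x_\e$ are tight in $C([0,T];\R^d)$ and $\sup_{t\le T}|\mathcal R_\e(t)|\to0$ in probability.
\end{Proposition}

\section{Preliminaries for the proof of Theorem \ref{main}}

From now on $\e$ runs through a sequence tending to zero. We put
\[
\delta:=\sqrt{\mu+\e},
\]
and we may assume $\delta\le1$. In this section and in Subsection \ref{ss-average} we also suppose that
\begin{equation}\label{cutoff}
b,\ \gamma\ \text{and}\ \sigma\ \text{are constant outside some ball.}
\end{equation}
This restriction is removed in Subsection \ref{ss-local}.

We drop the index $\e$, and in stochastic equations all coefficients are evaluated at $x(t)$. For a function $g$ we write $[Dg\,v]:=v_l\,\partial_lg$. The norm of $L^k(\Omega)$ is $\|\cdot\|_k$. Constants $c$ may depend on $k$, $T$ and the data, but not on $\e$. For a family of processes $\xi$ and numbers $\kappa=\kappa(\e)$, we write
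\[
\xi=O(\kappa)\quad\text{if}\quad\sup_{t\le T}\|\xi(t)\|_k\le c\,\kappa,\qquad\qquad
\xi=o(1)\quad\text{if}\quad\sup_{t\le T}\|\xi(t)\|_k\to0,
\]
in both cases for every $k\in[2,\infty)$. These orders multiply, by H\"older's inequality. If $\xi=O(\kappa)$ is continuous and adapted, the Minkowski and Burkholder-Davis-Gundy inequalities give
\begin{equation}\label{bdg}
\Big\|\int_s^t\xi\,dr\Big\|_k+\Big\|\int_s^t\xi\,dw\Big\|_k\le c\,\kappa\sqrt{t-s},\qquad0\le s\le t\le T.
\end{equation}

\subsection{The fast system}

Set $p:=\mu v$, $q:=\e z$ and $y:=p+aq$. Since $x$ has $C^1$ paths and $aA=\sigma$, we have
\begin{equation}\label{fast}
\begin{aligned}
dq&=-Az\,dt+B\,dw,\\
dp&=(b-\gamma v+\sigma z)\,dt,\\
d(aq)&=\big([Da\,v]q-\sigma z\big)\,dt+aB\,dw,\\
dy&=\big(b-\gamma v+[Da\,v]q\big)\,dt+aB\,dw .
\end{aligned}
\end{equation}
The process to be averaged, and its expected average, are
\[
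Y=(Z,L,K):=(zq^\star,\ vq^\star,\ vp^\star),\qquad Y_\alpha(x):=\big(M,\ L_\alpha(x),\ K_\alpha(x)\big).
\]
Both take values in $V:=\R^{n\times n}\times\R^{d\times n}\times\R^{d\times d}$. Let
\[
\theta_\e:=\frac\mu{\mu+\e},\qquad\theta:=\lim_{\e\to0}\theta_\e\in[0,1],
\]
so that $\theta=\alpha/(1+\alpha)$ for finite $\alpha$ and $\theta=1$ for $\alpha=\infty$. For $x\in\R^d$, define a linear map $\mathcal S(x):V\to V$ by
\[
\mathcal S(x)\begin{pmatrix}Z\\L\\K\end{pmatrix}:=
\begin{pmatrix}
AZ+ZA^\star\\
(1-\theta)(\gamma L-\sigma Z)+\theta LA^\star\\
\gamma(K+La^\star)+(K+aL^\star)\gamma^\star
\end{pmatrix}.
\]

\begin{Lemma}\label{algebra}
For all $\alpha\in[0,+\infty]$ and $x\in\R^d$, the map $\mathcal S(x)$ is invertible and
\[
\mathcal S(x)\,Y_\alpha(x)=\big(BB^\star,\ 0,\ aBB^\star a^\star\big).
\]
\end{Lemma}

\begin{proof}
Let $P_1,P_2$ be square matrices with spectra in the open right half-plane. Differentiating the integrand shows that $H=\int_0^\infty e^{-P_1t}Ce^{-P_2^\star t}\,dt$ solves $P_1H+HP_2^\star=C$. Hence the map $H\mapsto P_1H+HP_2^\star$ is onto, and so invertible. It is also invertible if exactly one of $P_1,P_2$ is replaced by $0$. The map $\mathcal S(x)$ is block triangular, and its diagonal blocks are of this form, with $(P_1,P_2)$ equal to $(A,A)$, $((1-\theta)\gamma,\theta A)$ and $(\gamma,\gamma)$. So it is invertible.

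The same formula gives $AM+MA^\star=BB^\star$, which is the first component of the identity. It implies
\begin{equation}\label{aMa}
\sigma Ma^\star+aM\sigma^\star=aBB^\star a^\star .
\end{equation}
If $\alpha=\infty$, then $\theta=1$, $L_\infty=0$ and $\gamma K_\infty+K_\infty\gamma^\star=\sigma Ma^\star+aM\sigma^\star$, and the other two components follow. If $\alpha<\infty$, then
\[
\gamma L_\alpha+\alpha L_\alpha A^\star=\sigma M,\qquad\gamma K_\alpha+K_\alpha\gamma^\star=\alpha(L_\alpha\sigma^\star+\sigma L_\alpha^\star).
\]
The first equation, divided by $1+\alpha$, is the second component. Multiplied on the right by $a^\star$, it reads $\gamma L_\alpha a^\star+\alpha L_\alpha\sigma^\star=\sigma Ma^\star$. Adding the transpose, and using the equation for $K_\alpha$ and \eqref{aMa}, gives the third component.
\end{proof}

\subsection{Uniform bounds}

\begin{Lemma}\label{bounds}
We have $v=O(1/\delta)$, $\ p,q,y=O(\delta)$ and $Y=O(1)$.
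\end{Lemma}

\begin{proof}
The vector $\sqrt\e\,z(t)$ is centered Gaussian, with covariance $\int_0^{t/\e}e^{-As}BB^\star e^{-A^\star s}\,ds\le M$. Thus $z=O(\e^{-1/2})$ and $q=O(\sqrt\e)$.

For each path of $x$, let $U(t,s)$ solve $\mu\,\partial_tU(t,s)=-\gamma(x(t))U(t,s)$ with $U(s,s)=I$. Then
\[
|U(t,s)|\le e^{-\gamma_0(t-s)/\mu},\qquad\mu\,\partial_sU(t,s)=U(t,s)\gamma(x(s)),\qquad s\le t .
\]
With $\phi:=b+\sigma z$, variation of constants gives
\begin{equation}\label{duhamel}
p(t)=\mu\,U(t,0)v_0+\int_0^tU(t,s)\phi(s)\,ds .
\end{equation}
Since $\phi=O(\e^{-1/2})$, we get the preliminary bound $v=O(\e^{-1/2})$. In particular, $[Da\,v]q=O(1)$.

By the third line of \eqref{fast},
\[
J(s,t):=\int_s^t\phi\,dr=\int_s^t\big(b+[Da\,v]q\big)\,dr+\int_s^taB\,dw-(aq)(t)+(aq)(s),
\]
so \eqref{bdg} yields $\|J(s,t)\|_k\le c\,(\sqrt{t-s}+\sqrt\e)$. As $\phi(s)=-\partial_sJ(s,t)$, an ordinary integration by parts turns \eqref{duhamel} into
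\[
p(t)=U(t,0)\big(\mu v_0+J(0,t)\big)+\frac1\mu\int_0^tU(t,s)\gamma(x(s))J(s,t)\,ds .
\]
The bounds on $U$ and $\gamma$ are deterministic, and therefore
\[
\|p(t)\|_k\le c\,e^{-\gamma_0t/\mu}\big(\mu+\sqrt t+\sqrt\e\big)+\frac c\mu\int_0^\infty e^{-\gamma_0r/\mu}\big(\sqrt r+\sqrt\e\big)\,dr\le c\,(\sqrt\mu+\sqrt\e).
\]
Thus $p=O(\delta)$ and $y=O(\delta)$. Together with the preliminary bound, this gives $\delta^2v=p+\e v=O(\delta)$. The bound on $Y$ follows by multiplying orders.
\end{proof}

\subsection{Tightness}

Define a linear map $\mathcal Q(x):V\to\R^d$ by
\[
[\mathcal Q(x)(Z,L,K)]_i:=\partial_l(\gamma^{-1})_{ij}\,K_{lj}+\partial_l(\gamma^{-1}a)_{ih}\,L_{lh}.
\]
Then $f_\alpha=\mathcal QY_\alpha$ by \eqref{drift}, while $\mathcal QY=[D\gamma^{-1}v]p+[D(\gamma^{-1}a)v]q$. The product rule and the last line of \eqref{fast} give
\begin{equation}\label{position}
d\big(x+\gamma^{-1}y\big)=\big(\gamma^{-1}b+\mathcal QY\big)\,dt+G\,dw .
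\end{equation}

\begin{Lemma}\label{tight}
The laws of $x_\e$ and of $\mathcal R_\e$ are tight in $C([0,T];\R^d)$.
\end{Lemma}

\begin{proof}
We claim that $\|x(t)-x(s)\|_4\le c\sqrt{t-s}$ for $s\le t\le T$. If $t-s\le\delta^2$, this follows from $v=O(1/\delta)$. If $t-s\ge\delta^2$, it follows from \eqref{position} and \eqref{bdg}, because $y=O(\delta)$ and $Y=O(1)$. Under \eqref{cutoff} both $F$ and $G$ are bounded, so $\mathcal R$ satisfies the same estimate. Since $x(0)=x_0$ and $\mathcal R(0)=0$, Kolmogorov's criterion applies.
\end{proof}

\section{Identification of the limit}

\subsection{All values of $\alpha$ at once}\label{ss-average}

Comparing \eqref{position} with \eqref{residual}, we find
\begin{equation}\label{residual2}
\mathcal R(t)=(\gamma^{-1}y)(0)-(\gamma^{-1}y)(t)+\int_0^t\mathcal Q(x)\big(Y-Y_\alpha(x)\big)\,ds .
\end{equation}

\begin{Lemma}\label{average}
Under \eqref{cutoff}, we have $\mathcal R=o(1)$.
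\end{Lemma}

\begin{proof}
Put
\[
\Phi:=\big(qq^\star,\ (1-\theta_\e)\,pq^\star,\ yy^\star\big),\qquad\Delta:=\mathcal S(x)\big(Y-Y_\alpha(x)\big).
\]
By Lemma \ref{bounds}, $\Phi=O(\delta^2)$ and $\Delta=O(1)$.

\medskip

{\em Step 1.} We show that
\begin{equation}\label{key}
d\Phi=\big(-\Delta+o(1)\big)\,dt+O(\delta)\,dw .
\end{equation}
Recall that $p,q,y=O(\delta)$ and $b+[Da\,v]q=O(1)$. It\^o's product rule and \eqref{fast} give
\begin{align*}
d(qq^\star)&=\big(BB^\star-AZ-ZA^\star\big)\,dt+O(\delta)\,dw,\\
d(pq^\star)&=\big(\sigma Z-\gamma L-pz^\star A^\star+O(\delta)\big)\,dt+O(\delta)\,dw,\\
d(yy^\star)&=\big(aBB^\star a^\star-\gamma\,vy^\star-yv^\star\gamma^\star+O(\delta)\big)\,dt+O(\delta)\,dw .
\end{align*}
Directly from the definitions,
\[
(1-\theta_\e)\,pz^\star=\theta_\e L,\qquad vy^\star=K+La^\star,\qquad yv^\star=K+aL^\star .
\]
Multiply the second equation by $1-\theta_\e$ and substitute these relations. Since $Y=O(1)$, replacing $\theta_\e$ by $\theta$ in the resulting drift costs $o(1)$. The drift of $\Phi$ is therefore $(BB^\star,0,aBB^\star a^\star)-\mathcal S(x)Y+o(1)$, and Lemma \ref{algebra} gives \eqref{key}.

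\medskip

{\em Step 2.} Let $g:=\mathcal Q\,\mathcal S^{-1}$. The integrand in \eqref{residual2} equals $g(x)\Delta$. The function $g$ is continuous and constant outside a ball. So for each $\eta>0$ there is a smooth function $g_\eta$, also constant outside a ball, with $\sup|g-g_\eta|\le\eta$. By \eqref{key} and the product rule for $g_\eta(x)\Phi$,
\[
\int_0^tg_\eta(x)\Delta\,ds=-\Big[g_\eta(x)\Phi\Big]_0^t+\int_0^t\big([Dg_\eta\,v]\Phi+o(1)\big)\,ds+\int_0^tO(\delta)\,dw .
\]
For fixed $\eta$ the right side is $o(1)$, because $\Phi=O(\delta^2)$ and $v=O(1/\delta)$. Since $\Delta=O(1)$ and $y=O(\delta)$, it follows from \eqref{residual2} that
\[
\limsup_{\e\to0}\,\sup_{t\le T}\|\mathcal R(t)\|_k\le c\,\eta,
\]
with $c$ independent of $\eta$. Let $\eta\to0$.
\end{proof}

By Lemmas \ref{tight} and \ref{average}, the laws of $\mathcal R_\e$ are tight and their only limit point is the point mass at the zero path. Hence $\sup_{t\le T}|\mathcal R_\e(t)|\to0$ in probability. This proves Proposition \ref{prop} under \eqref{cutoff}.

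\subsection{Proof of Proposition \ref{prop}}\label{ss-local}

We remove \eqref{cutoff} by localization, as is usual in this subject; see for instance \cite{HHV}. For $\rho>|x_0|$, choose a smooth, compactly supported map $\pi:\R^d\to\R^d$ with $\pi(x)=x$ for $|x|\le\rho+1$. The coefficients $b\circ\pi$, $\gamma\circ\pi$ and $\sigma\circ\pi$ satisfy Hypothesis \ref{hyp} and \eqref{cutoff}. Let $x_\e^\rho$ and $\mathcal R_\e^\rho$ be the corresponding position and residual, and let
\[
\tau:=T\wedge\inf\{t\ge0:|x_\e(t)|\ge\rho\}.
\]
By local uniqueness for \eqref{system}, we have $x_\e=x_\e^\rho$ on $[0,\tau]$. The functions $F$ and $G$ are unchanged on $\{|x|\le\rho\}$, so also $\mathcal R_\e=\mathcal R_\e^\rho$ on $[0,\tau]$.

Let $\zeta_\e:=\sup_{t\le T}|\int_0^tG(x_\e)\,dw|$. Since $G$ is bounded, $\E\zeta_\e\le c$. Since $F$ has at most linear growth, \eqref{residual} and Gronwall's lemma give
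\[
\sup_{t\le\tau}|x_\e(t)|\le c\,\Big(1+\zeta_\e+\sup_{t\le T}|\mathcal R_\e^\rho(t)|\Big).
\]
Both constants come from the original coefficients and do not depend on $\rho$. The left side equals $\rho$ on $\{\tau<T\}$, and the last supremum tends to zero in probability. By Markov's inequality,
\[
\limsup_{\e\to0}\P\big((x_\e,\mathcal R_\e)\ne(x_\e^\rho,\mathcal R_\e^\rho)\ \text{as paths on }[0,T]\big)\le\limsup_{\e\to0}\P(\tau<T)\le\frac c\rho .
\]
As $\rho$ is arbitrary, both assertions of the proposition pass from $(x_\e^\rho,\mathcal R_\e^\rho)$ to $(x_\e,\mathcal R_\e)$. \hfill$\Box$

\subsection{Proof of Theorem \ref{main}}\label{ss-end}

What remains is the classical passage from pathwise uniqueness to convergence in probability; compare \cite{GK,BMO}. We use the following special case of \cite[Theorem 2.2]{KP}.

\smallskip

{\em Let $\xi_j$ be continuous adapted processes such that $(\xi_j,w)$ converges in law to $(\xi,W)$, in the uniform topology on $[0,T]$. Let $\varphi$ be a continuous matrix-valued function. Then $(\xi_j,w,\int_0^\cdot\varphi(\xi_j)\,dw)$ converges in law to $(\xi,W,\int_0^\cdot\varphi(\xi)\,dW)$.}

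\smallskip

\noindent Here $W$ is a Brownian motion for the filtration generated by $(\xi,W)$, since the independence of the increments of $w$ from the past of $(\xi_j,w)$ passes to the limit.

By Proposition \ref{prop}, every sequence $\e\to0$ has a subsequence along which $(x_\e,x^\alpha,w)$ converges in law to some $(X,X',W)$. The quoted result lets us pass to the limit in \eqref{residual}, whose left side tends to zero, and in the equation for $x^\alpha$. So $X$ and $X'$ both solve \eqref{limit}, with the same filtration and the same Brownian motion $W$. By uniqueness, $X=X'$. Thus $\sup_{t\le T}|x_\e(t)-x^\alpha(t)|$ tends to zero in law, and hence in probability, along the subsequence. Since the original sequence was arbitrary, the theorem follows. \hfill$\Box$

\section{An example of a drift without uniqueness}\label{s-example}

This section is not part of the proof. It justifies Remark \ref{rem} by showing that, for $\gamma$ merely of class $C^1$, uniqueness for \eqref{limit} has to be presupposed. Take $d=3$, $n=m=1$, $A=B=1$, $b=0$, $x_0=0$, $\alpha=\infty$ and
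\[
\gamma(x)=\begin{pmatrix}1&0&0\\1&1&0\\0&\psi(x_3)&1\end{pmatrix},\qquad
\sigma=\begin{pmatrix}1\\1\\0\end{pmatrix},\qquad\psi(s)=e^{-|s|^{3/2}} .
\]
The symmetric part of $\gamma$ has eigenvalues $1$ and $1\pm\frac12\sqrt{1+\psi^2}$, so Hypothesis \ref{hyp} holds. The rows of $\gamma^{-1}$ are $(1,0,0)$, $(-1,1,0)$ and $(\psi,-\psi,1)$, so $G=(1,0,0)^\star$. Solving $\gamma K+K\gamma^\star=\sigma\sigma^\star$ entry by entry for $K=K_\infty$ gives
\[
K_{11}=\tfrac12,\qquad K_{21}=K_{22}=\tfrac14,\qquad K_{31}=-\tfrac18\psi,\qquad K_{32}=-\tfrac1{16}\psi .
\]
Hence $f_\infty=(0,0,\psi'(K_{31}-K_{32}))^\star=(0,0,-\psi\psi'/16)^\star$, and the third component of \eqref{limit} is
\[
\frac{dX_3}{dt}=\frac3{32}\operatorname{sgn}(X_3)\,|X_3|^{1/2}e^{-2|X_3|^{3/2}},\qquad X_3(0)=0 .
\]
One solution is $X_3\equiv0$. Another is the inverse of the function $s\mapsto\frac{32}3\int_0^su^{-1/2}e^{2u^{3/2}}\,du$, $s\ge0$. Proposition \ref{prop} still applies in such cases, and the argument of Subsection \ref{ss-end} shows that every limit in law of $x_\e$ is a weak solution of \eqref{limit}.

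\end{document}
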